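\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Geodesic flows with quadratic integrals:\\ Stäckel extensions and rigid cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the local structure, near generic points, of all Riemannian metrics whose geodesic flows admit integrals quadratic in momenta. The dimension and the number of integrals are arbitrary, and the integrals need not commute or have common principal directions. Every such metric is obtained from a \emph{core} by iterating one explicit construction of Stäckel type. Cores are real analytic and depend on finitely many parameters. We also give a normal form for completely integrable flows and a rigidity theorem for integrals of any degree.
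\bigskip

\noindent MSC: 37J35, 53D25, 70H06, 35N10.

\bigskip

\noindent {\bf Keywords}: Killing tensor, Stäckel metric, integrable geodesic flow, characteristic variety.
\end{abstract}

\section{Introduction}

The problem of finding all metrics whose geodesic flow has an integral quadratic in momenta dates from the 19th century. On surfaces these are Liouville's metrics. In higher dimensions, large families were constructed by Stäckel \cite{St}, Di Pirro \cite{DP} and Painlevé \cite{Pa} (see \cite{CR} for a modern account). All of them contain arbitrary functions, and all have a \emph{normal} principal direction, that is, an eigenvector field of the integral that is orthogonal to a family of hypersurfaces.

Eisenhart \cite{Ei} showed that $n$ commuting quadratic integrals on an $n$-manifold, simultaneously diagonal in a coordinate system and suitably generic, come from Stäckel's construction. Kalnins and Miller \cite{KM} replaced the coordinate system by a frame. Agafonov \cite{Ag} characterized three-dimensional Stäckel metrics by webs of maximal rank, and proved that in dimension three it suffices for the integrals to share their principal directions. Agafonov and Matveev \cite{AM} extended the latter result to all dimensions. Bolsinov, Konyaev and Matveev \cite{BKM} treated indefinite metrics, with integrals that commute as operators.

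These converse theorems need a full set of integrals that commute both in the Poisson sense and as operators. The hypothesis is restrictive: it fails for Euler's top and for most of the Euclidean examples in \cite[Section 7]{Ag}. A generic metric has no polynomial integrals \cite{KrM}, but we know of no description of what lies between these extremes, even for one integral in dimension three. This paper gives such a description, up to finite-dimensional families of analytic metrics.

Let $H=g^{ij}p_ip_j$. A \emph{system} is a Riemannian metric with a list $K_1,\dots,K_s$ of quadratic integrals, $\{H,K_a\}=0$. We also regard $K_a$ as a self-adjoint operator. For a choice $\rho=(\rho_1,\dots,\rho_s)$ of one eigenvalue of each $K_a$, put
$$
D_\rho=\sum_a \operatorname{im}(K_a-\rho_a)\subset TM .
$$
This is the orthogonal complement of the common eigenspace. A point is \emph{regular} if, near it, the eigenvalues have constant multiplicities and the derived flags of all $D_\rho$ have constant ranks. Regular points form an open dense set.

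\begin{definition}
A system is a \emph{core} if all its points are regular and every $D_\rho$ is bracket generating. Equivalently, all points are regular and no open set carries a common principal direction that is normal. A point also counts as a core.
\end{definition}

A \emph{Stäckel extension}, defined in Section \ref{sec:ext}, turns a system on a manifold $Y$ into a system on $B\times Y$ of the form
\begin{equation}\label{ext}
H=\frac{h^{\mu\nu}(u)(p_\mu+A_\mu)(p_\nu+A_\nu)+q_u}{\alpha_u},\qquad K_a=Q_a+\rho_aH .
\end{equation}
Here $h$ is an arbitrary metric on $B$, and $A_\mu,q_u,\alpha_u$ depend arbitrarily on $u\in B$ within linear spaces attached to $Y$. Our first main result says that this construction accounts for all functional parameters and all failure of analyticity.

\begin{theorem}\label{main}
Consider a smooth system on an $n$-dimensional manifold.
\begin{enumerate}
\item Every point of an open dense set has a neighborhood in which the system is obtained from a core by at most $n$ Stäckel extensions. In each of them, $A_\mu$ and $(q_u,\alpha_u)$ range over finite-dimensional spaces.
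\item A core is real analytic, in normal coordinates, near every point of an open dense set.
\item There is a constant $C(n,s)$ such that every smooth family of $n$-dimensional cores has at most $C(n,s)$ essential parameters.
\end{enumerate}
\end{theorem}

The last claim means the following. Regard the components of $K_a,\nabla K_a,\nabla^2K_a$ and of the curvature tensors $R,\nabla R,\dots,\nabla^kR$ as functions of the parameters and of an orthonormal frame. Then this map has rank at most $C(n,s)$ for every $k$.

The second main result is a normal form for completely integrable flows. It is Eisenhart's theorem with the hypothesis on principal directions removed.

\begin{theorem}\label{complete}
Let $F_1=H,F_2,\dots,F_n$ be commuting quadratic integrals of a smooth Riemannian metric, independent on a dense set. Near every point of an open dense set they have a constant number $k$ of common principal directions, and there are coordinates $u_1,\dots,u_k,y_1,\dots,y_m$, $k+m=n$, with the following properties.
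\begin{enumerate}
\item There is a finite-dimensional space $\mathcal A$ of functions $Q(y,p_y)+\sum_iV^i(y)\epsilon_i$, with $Q$ quadratic in $p_y$. They commute for all values of the parameters $\epsilon_i$, and $\epsilon_i\in\mathcal A$.
\item There are smooth curves $\varphi_i(t)\in\mathcal A$ with $\varphi_i(0)=\epsilon_i$, such that each $F_a$ is obtained from an element of $\mathcal A$ by substituting the solution $\epsilon$ of the linear system
\begin{equation}\label{sep}
p_i^2=\varphi_i(u_i)(y,p_y,\epsilon),\qquad i=1,\dots,k .
\end{equation}
\item The space $\mathcal A$ is real analytic and is determined, up to a change of the coordinates $y$, by its jet of order $5m+2$ at one point.
\end{enumerate}
Conversely, any space $\mathcal A$ as in 1 and any curves as in 2 give commuting quadratic functions.
\end{theorem}

For $m=0$, equations (\ref{sep}) are Stäckel's. Thus Theorem \ref{complete} contains Theorem 2 of \cite{Ag} and the Riemannian case of its extension in \cite{AM}.

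Part of the argument works in every degree. A non-zero complex covector $\xi$ is a \emph{characteristic} of polynomials $F_a(p)$ if all derivatives $\partial_\xi F_a=\xi_i\,\partial F_a/\partial p_i$ vanish on the hyperplane $\langle\xi,p\rangle=0$. Characteristics are counted up to a factor. For quadratic forms they are the common eigenvectors.

\begin{theorem}\label{degree}
Let $F_a$ be homogeneous polynomial integrals, of degrees $d_a\le d$, of a smooth Riemannian metric.
\begin{enumerate}
\item If they have no characteristic at $x$, then the metric and the integrals are real analytic near $x$ in normal coordinates. They are determined, up to isometry, by their jets of order $n(3d-1)+2$ at $x$.
\item Suppose that $F_1=H,\dots,F_n$ commute and are independent on a dense set. Then at each point $x$ of an open dense set there are at most $\sum(d_a-1)$ characteristics. Moreover, $\nabla^kR(x)$ is determined by the lower derivatives of $R$, the $d$-jets of the $F_a$, and a number of its own components that is bounded independently of $k$.
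\end{enumerate}
\end{theorem}

In Cartan's terms, the second claim says that polynomially integrable metrics depend on functions of at most one variable, in every dimension. The nearest earlier regularity result known to us concerns superintegrable surfaces \cite{Ma}. The main outside tool in this paper is Gabber's theorem on the integrability of characteristics \cite{Ga}, which we apply to the field of differential invariants of the metric.

All considerations are local, and all objects are $C^\infty$. We identify vectors with covectors by the metric, and vector fields with functions linear in momenta.

\section{Stäckel extensions}\label{sec:ext}

Let $H_Y,K^Y_1,\dots,K_s^Y$ be a system on $Y$. Choose functions $V>0$ and $W_a$ on $Y$ such that
\begin{equation}\label{BD}
\{H_Y+V,\,K^Y_a+W_a\}=0 .
\end{equation}
This condition is linear in $V,W_a$ and is always satisfied by constants. With a parameter $E$, put
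$$
\rho_a=W_a/V,\qquad Q_a=K_a^Y-\rho_aH_Y,\qquad \hat K_a=Q_a+\rho_aE .
$$
This is the Stäckel transform of \cite{BKMi}. For arbitrary $H_Y,K_a^Y,V,W_a$, the Leibniz rule gives
\begin{equation}\label{transform}
\Big\{\frac{H_Y-E}{V},\hat K_a\Big\}=\frac{\{H_Y,K^Y_a\}}{V}-\frac{H_Y-E}{V^2}\Big(\{V,K^Y_a\}+\{H_Y,W_a\}\Big).
\end{equation}
The left side therefore vanishes for all $E$ if and only if (\ref{BD}) holds.

Let $\mathfrak g$ be the space of vector fields on $Y$ that commute with all $\hat K_a$ for all $E$. Let $\mathcal C$ be the space of functions $q-\alpha E$ with the same property, where $q$ is quadratic in momenta and $\alpha$ is a function on $Y$.

\begin{definition}
Choose a Riemannian manifold $(B,h)$ of positive dimension with coordinates $u^\mu$, smooth maps $u\mapsto A_\mu\in\mathfrak g$, and a smooth map $u\mapsto q_u-\alpha_uE\in\mathcal C$ equal to $(H_Y-E)/V$ at $u=0$. The functions (\ref{ext}), near $\{0\}\times Y$, form a \emph{Stäckel extension} of the system on $Y$.
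\end{definition}

The formula combines block separation \cite{Pa,CR} with the Kaluza--Klein form of metrics with totally geodesic fibers \cite{Vi}. The values of the maps $A_\mu$ and $q_u-\alpha_uE$ need not commute with each other.

\begin{proposition}\label{direct}
A Stäckel extension is a system.
\end{proposition}
{\it Proof:} The form $H$ is positive definite near $u=0$. The function
$$
\alpha_u(H-E)=h^{\mu\nu}(p_\mu+A_\mu)(p_\nu+A_\nu)+q_u-\alpha_uE
$$
commutes with $\hat K_a$, which contains neither $u^\mu$ nor $p_\mu$. Hence $\{H,Q_a\}+E\{H,\rho_a\}=0$ on the level $H=E$. As $E$ is arbitrary, $\{H,Q_a+\rho_aH\}=0$. \hfill $\Box$

\section{Characteristics and metrics of finite type}\label{sec:char}

Let $\mathcal P$ be the bundle of orthonormal frames, with its standard horizontal fields $e_i$ and vertical fields $e_{jk}$. Components of tensors are functions on $\mathcal P$. The $e_i$ act on them by covariant differentiation, and the $e_{jk}$ act linearly. The bracket $[e_i,e_j]$ is vertical, with curvature components as coefficients. All other structure functions are constant.

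Given integrals $F_a$, let $\mathcal J_k$ be the algebra generated by the components of $\nabla^jR$, $j\le k$, and of $\nabla^jF_a$, $j\le k+2$. Then $e_i\mathcal J_k\subset\mathcal J_{k+1}$. We call a polynomial identity between components \emph{universal} if it depends only on $n$ and on the degrees of the integrals.

For a form $b(\xi)$ of degree $k$, let $b(\nabla)R$ be the contraction of its coefficients with $\nabla^kR$. For a skew matrix $\omega$ and an integral $F$ of degree $d$, put
$$
\chi_{F,\omega}(\xi)=(\partial_\xi F)(\omega\xi).
$$
This is a form of degree $d$ in $\xi$. If $\xi\ne0$, the vectors $\omega\xi$ fill the hyperplane $\langle \xi,p\rangle=0$. Hence the common zeros of all $\chi_{F_a,\omega}$ are exactly the characteristics.

The first claim of the next lemma is classical. The second comes from the first integrability condition of the Killing equation (cf.\ \cite{HTY}), which we read as an equation for the metric.

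\begin{lemma}\label{symb}
Let $F$ be an integral of degree $d$.
\begin{enumerate}
\item For $k>d$, the tensor $\nabla^kF$ is a universal polynomial in $\nabla^jF$, $j\le d$, and $\nabla^jR$, $j\le k-2$.
\item For each $\omega$, the components of $(\chi_{F,\omega}^3)(\nabla)R$ are given by universal expressions from $\mathcal J_{3d-1}$.
\end{enumerate}
\end{lemma}
{\it Proof:} In the normal coordinates defined by a frame, let $H^{(k)}$ and $F^{(k)}$ be the Taylor terms of degree $k$ in $x$. Then $H^{(1)}=0$, and $H^{(k)}$ is a universal polynomial in $\nabla^jR(0)$, $j\le k-2$. Given these tensors, the $k$-jet of $F$ and the tensors $\nabla^jF(0)$, $j\le k$, are universal polynomials in each other. The terms of degree $k-1$ in $\{H,F\}=0$ are
\begin{equation}\label{taylor}
2p\cdot\partial_xF^{(k)}-\partial_pF^{(0)}\cdot\partial_xH^{(k)}=-\sum_{j=2}^{k-1}\{H^{(j)},F^{(k-j)}\}.
\end{equation}
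The coefficients of a flat integral of degree $d$ are polynomials of degree at most $d$. So the operator $F^{(k)}\mapsto p\cdot\partial_xF^{(k)}$ is injective for $k>d$, and the first claim follows by induction.

Now take $k=d+2$. To a polynomial $\Phi=\sum\Phi_I(x)p^I$ assign the function $\Phi^\omega=\sum(\omega\partial_x)^I\Phi_I$, and apply this operation to (\ref{taylor}). The first term disappears, since $\langle\partial_x,\omega\partial_x\rangle=0$. The second becomes $-\chi_{F,\omega}(\partial_x)(H^{(k)})^\omega$. Write $R(\omega,\omega)=R_{iajb}\omega^{ia}\omega^{jb}$. The part of this expression that is linear in $H^{(k)}$ and contains no other $H^{(j)}$, $j\ge2$, is a non-zero constant multiple of
$$
\omega_{ia}\omega_{jb}\,\partial_a\partial_bH^{(k),ij}=(H^{(k)})^\omega .
$$
The right side of (\ref{taylor}) involves only $H^{(j)}$, $j\le d+1$, and $F^{(j)}$, $j\le d$. Therefore
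\begin{equation}\label{basic}
\chi_{F,\omega}(\nabla)\,R(\omega,\omega)\in\mathcal J_{d-1}.
\end{equation}

Modulo terms of lower order, covariant derivatives commute with each other and with the components of $F$. Modulo such terms, we may thus write (\ref{basic}) as $\chi r=0$, where $r=R(\omega,\omega)$, and multiply it by forms in $\xi$ whose coefficients are polynomials in $F$. The identity is polynomial in $\omega$. Differentiating it in a direction $\omega'$ gives
$$
\chi'r+\chi r'=0,\qquad \chi''r+2\chi'r'+\chi r''=0 .
$$
Hence $\chi^2r'=0$ and $\chi^3r''=0$. Finally, $r''=2R(\omega',\omega')$, and these values determine $R$. \hfill $\Box$

\begin{lemma}\label{anal}
Let $N\ge\max d_a$, and let $\mathbf y$ be the list of components of $\nabla^jR$, $j<N$, and $\nabla^jF_a$, $j\le d_a$. Suppose that $\nabla^NR=\Phi(\mathbf y)$ near a frame $z$, with $\Phi$ real analytic. Then $g$ and the $F_a$ are real analytic in the normal coordinates defined by $z$, and are determined there by $\Phi$ and $\mathbf y(z)$.
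\end{lemma}
{\it Proof:} By Lemma \ref{symb}, $e_i\mathbf y=\Phi_i(\mathbf y)$ with analytic $\Phi_i$. Along the integral curve of $\sum v^ie_i$ through $z$ we get the analytic equation $\dot{\mathbf y}=\sum v^i\Phi_i(\mathbf y)$. So the components of $R$ and $F_a$ in the radially parallel frame are analytic in $v$. The Jacobi equation then expresses that frame analytically in normal coordinates. Every step has a unique solution. \hfill $\Box$

\medskip

In the situation of Lemma \ref{anal} we say that the metric is of {\it finite type}.

\medskip

\noindent{\bf Proof of Theorem \ref{degree}:} Let $I$ be the ideal generated by the forms $\chi_{F_a,\omega}^3$ at a frame over $x$.

1. The ideal has no non-trivial complex zeros, so it contains a regular sequence of $n$ forms of degree $3d$. It therefore contains every form of degree $N=n(3d-1)+1$. By Cramer's rule, for nearby values of the components of the $F_a$, each monomial of degree $N$ is a combination of the $\chi_{F_a,\omega}^3$ with coefficients rational in these components. Lemma \ref{symb} gives $\nabla^NR=\Phi(\mathbf y)$. The function $\Phi$ is rational, regular at the given value of $\mathbf y$, and the same for all metrics with nearby $\mathbf y$. Since $\mathbf y$ depends only on jets of order $N+1$, Lemma \ref{anal} proves the claim.

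2. Let $J=\det(\partial F_a/\partial p_i)$. Where the $dF_a$ are independent, their common kernel is a flow-invariant Lagrangian subspace. Along a geodesic, such a subspace is transversal to the fiber except at isolated focal times. Hence
\begin{equation}\label{J}
J\not\equiv0\ \text{ on }T^*_xM\ \text{ for all $x$ in an open dense set.}
\end{equation}
Each characteristic $\xi$ gives a linear factor $\langle\xi,p\rangle$ of $J$, and $\deg J=\sum(d_a-1)$. So $I$ has finitely many projective zeros, and the codimension of its part of degree $k$ is bounded. Choose monomials that form a basis modulo this part. By Lemma \ref{symb}, the corresponding components of $\nabla^kR$ determine all the others modulo $\mathcal J_{k-1}$. \hfill $\Box$

\medskip

\noindent{\bf Remark.} For fixed $\xi$, being a characteristic imposes $\binom{n+d-3}{d-1}$ linear conditions on a form of degree $d$. This number exceeds $n-1$ when $n,d\ge3$. Thus in dimension at least three, one cubic integral with a generic value at one point already forces finite type near that point. On surfaces, a single integral always has characteristics.

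\section{On quadratic integrals without normal principal directions}\label{sec:core}

A single quadratic form has $n$ independent eigenvectors, so Theorem \ref{degree} does not apply to it. We now show that characteristics that are not normal disappear under prolongation. We use the following result.

\medskip

\noindent{\bf Gabber's theorem} \cite{Ga}. {\it Let $\mathcal D$ be a filtered $\mathbb Q$-algebra with $\operatorname{gr}\mathcal D$ commutative and Noetherian. Let $\mathcal M$ be a filtered $\mathcal D$-module with $\operatorname{gr}\mathcal M$ finitely generated over $\operatorname{gr}\mathcal D$. Then the radical of the annihilator of $\operatorname{gr}\mathcal M$ is closed under the Poisson bracket.}

\medskip

Each minimal prime $\mathfrak p$ over this radical is closed under the bracket as well. Indeed, take $c\notin\mathfrak p$ in all the other minimal primes. For $f,f'\in\mathfrak p$, the bracket $\{cf,cf'\}$ lies in the radical and equals $c^2\{f,f'\}$ modulo $\mathfrak p$.

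The idea of studying a nonlinear system through the Kähler differentials of a differential field is due to Johnson \cite{Jo}.

\medskip

\noindent{\bf Proof of claims 2 and 3 of Theorem \ref{main}:} We treat a smooth family of cores, possibly with a single member. Now $\mathcal P$ is the union of the frame bundles of its members, and the fields $e_i,e_{jk}$ are tangent to the members. After removing a closed nowhere dense set, the eigenvalues of the $K_a$ are smooth functions on $\mathcal P$.

\smallskip

{\it Step 1. The field of invariants.} Let $\mathcal J$ be the algebra generated by all $\mathcal J_k$, the eigenvalues, and their derivatives along $e_i$. Call $z\in\mathcal P$ {\it generic} if every element of $\mathcal J$ with zero Taylor series at $z$ vanishes near $z$. We claim that generic points are dense.

Let $S\subset\mathcal J$ be a finite-dimensional subspace, and let $S_z$ consist of its elements with zero Taylor series at $z$. The function $\dim S_z$ is upper semicontinuous, hence locally constant on an open dense set. On that set $S_z$ is locally cut out by finitely many derivatives, so it is a smooth subbundle. For a smooth section $f_z\in S_z$, differentiate the identities $(\partial^If_z)(z)=0$ with respect to $z$. This gives $\partial f_z/\partial z\in S_z$. Thus $S_z$ is locally constant, and its elements vanish near $z$. As $\mathcal J$ is a countable union of such subspaces, Baire's theorem proves the claim.

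At a generic point, the germs of elements of $\mathcal J$ embed in a ring of formal power series. Let $\mathcal L$ be their field of fractions. The fields $e_i,e_{jk}$ are derivations of $\mathcal L$. Let $\mathfrak L$ be the Lie algebra of their formal $\mathcal L$-linear combinations. The field $\mathcal L$ has three properties.
\begin{itemize}
\item[(a)] It is generated over $\mathbb R$ by the components and the eigenvalues, and all universal identities hold in it.
\item[(b)] The characteristic polynomials of the $K_a$ split in it, with the eigenvalues as roots.
\item[(c)] For each $\rho$, the elements $e_{jk}$ and $\sum_j(K_a-\rho_a)_{ij}e_j$, together with their brackets of length at most $n$, span $\mathfrak L$.
\end{itemize}
For (a), note that the eigenvalues are algebraic over the components of the $K_a$, so their derivatives give no new generators. Property (c) is the definition of a core, lifted to $\mathcal P$.

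\smallskip

{\it Step 2. A field with properties (a)--(c) has finite transcendence degree.} Let $\mathcal L_k$ be the subfield generated by $\mathcal J_k$ and the eigenvalues. Let $\Omega$ be the space of Kähler differentials of $\mathcal L$ over $\mathbb R$. Its dimension over $\mathcal L$ is the transcendence degree. Filter it by $\Omega_k=\mathcal L\,d\mathcal L_k$.

The Lie derivatives along $e_i$ map $\Omega_k$ to $\Omega_{k+1}$, and those along $e_{jk}$ and $[e_i,e_j]$ preserve $\Omega_k$. So $\operatorname{gr}\Omega$ is a module over the polynomial ring $\mathcal L[\xi_i,\xi_{jk}]$, in which the $\xi_{jk}$ act by zero. It is generated by the finite-dimensional space $\Omega_0$.

By claim 1 of Lemma \ref{symb}, for $k\ge1$ the field $\mathcal L_k$ is generated over $\mathcal L_{k-1}$ by the components of $\nabla^kR$. Hence the part of positive degree of $\operatorname{gr}\Omega$ lies in the submodule generated by the differentials of the components of $R$. By claim 2 of that lemma, $\chi_{K_a,\omega}^3$ annihilates these differentials. Therefore
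\begin{equation}\label{ann}
\xi_{jk}\quad\text{and}\quad\chi_{K_a,\omega}^4=\big(2\langle K_a\xi,\omega\xi\rangle\big)^4\quad\text{annihilate }\operatorname{gr}\Omega .
\end{equation}

The Lie derivative is not $\mathcal L$-linear in the vector field, since $L_{fX}\beta=fL_X\beta+\beta(X)\,df$. We therefore pass to the subspace
$$
\Omega^0=\{\beta\in\Omega:\ \beta(X)=0\ \text{ for all }X\in\mathfrak L\},
$$
which has finite codimension and is preserved by all $L_X$. It is a module over the enveloping algebra $\mathcal D$ of the pair $(\mathcal L,\mathfrak L)$. By \cite{Ri}, $\operatorname{gr}\mathcal D=\mathcal L[\xi_i,\xi_{jk}]$. The Poisson bracket of linear forms in this ring is the Lie bracket of $\mathfrak L$. With the induced filtration, $\operatorname{gr}\Omega^0$ is a submodule of $\operatorname{gr}\Omega$. So it is finitely generated, and Gabber's theorem applies.

Suppose that $\Omega^0$ is infinite-dimensional. Then some minimal prime $\mathfrak p$ over the annihilator of $\operatorname{gr}\Omega^0$ does not contain all the variables. By (\ref{ann}), it contains the $\xi_{jk}$ and all $2\times2$ minors of the pairs $(\xi,K_a\xi)$. Thus, over the fraction field of $\operatorname{gr}\mathcal D/\mathfrak p$, the vector $\xi=(\xi_i)$ is a non-zero common eigenvector of the $K_a$. By (b), its eigenvalues form one of the lists $\rho$. So $\mathfrak p$ contains all components of $(K_a-\rho_a)\xi$. Since $\mathfrak p$ is closed under the bracket, (c) shows that it contains all the variables. This is a contradiction.

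\smallskip

{\it Step 3. Analyticity.} Take a single core and a generic point $z$. By Step 2, for some $N\ge2$ every component $w$ of $\nabla^NR$ is algebraic over the list $\mathbf y$ of Lemma \ref{anal}. Choose a polynomial relation $f_w(w,\mathbf y)=0$ of least positive degree in $w$. It holds near $z$, and the germ of $\partial f_w/\partial w$ is not zero.

The germs at $z$ form a domain, so there are points arbitrarily close to $z$ where none of these derivatives vanishes. Near such a point, the implicit function theorem gives $\nabla^NR=\Phi(\mathbf y)$ with $\Phi$ analytic. Lemma \ref{anal} proves claim 2.

\smallskip

{\it Step 4. A uniform bound.} Fix $n$ and $s$. Suppose that the fields $\mathcal L^{(\nu)}$ from Step 1 have transcendence degrees tending to infinity. If $\mathcal L_k$ is algebraic over $\mathcal L_{k-1}$, then differentiation shows that all of $\mathcal L$ is algebraic over $\mathcal L_{k-1}$. Hence, for each $k\ge1$ and all large $\nu$, some component of $\nabla^kR$ is transcendental over $\mathcal L^{(\nu)}_{k-1}$.

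In a non-principal ultraproduct of the $\mathcal L^{(\nu)}$, take the subfield $\mathcal L$ generated over $\mathbb R$ by the components and the eigenvalues. It inherits the derivations. It has properties (a) and (b), which are polynomial identities. It has property (c), which says that for each $\rho$ one of finitely many fixed minors is not zero. For every $k\ge 1$, some component of $\nabla^kR$ is transcendental over $\mathcal L_{k-1}$, since a polynomial relation in $\mathcal L$ holds in almost all factors. This contradicts Step 2.

So the transcendence degree is bounded by a constant $C=C(n,s)$. At a generic point, any $C+1$ components satisfy a polynomial relation. Take one of least degree. One of its partial derivatives has a non-zero Taylor series, and is thus non-zero on a dense subset of a neighborhood. Hence the differentials of the $C+1$ components are dependent near that point. By continuity they are dependent everywhere, which is claim 3. \hfill $\Box$

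\section{Stäckel extensions from normal principal directions}\label{sec:split}

We now prove the converse of Proposition \ref{direct}.

\begin{proposition}\label{converse}
Suppose that $D_\rho$ is not bracket generating near a regular point. Then near this point the system is a Stäckel extension of a system on a leaf $Y$ of the involutive closure of $D_\rho$. The images of the $Q_a$ generate $TY$ by brackets.
\end{proposition}
{\it Proof:} Choose coordinates $(u,y)$ in which the leaves are $u=const$. The image of $Q_a=K_a-\rho_aH$ lies in $D_\rho$, so $Q_a$ involves only the momenta $p_y$. Splitting the metric orthogonally, write
$$
H=G^{\mu\nu}P_\mu P_\nu+H',\qquad P_\mu=p_\mu+A_\mu ,
$$
where $A_\mu$ is linear and $H'$ is quadratic in $p_y$. Put $\hat K_a=Q_a+\rho_aE$. The equation $\{H,K_a\}=0$ says that on the level $H=E$
$$
2G^{\mu\nu}P_\mu\{P_\nu,\hat K_a\}+P_\mu P_\nu\{G^{\mu\nu},\hat K_a\}+\{H',\hat K_a\}=0 .
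$$
The three brackets depend only on $u,y,p_y,E$. Fix these variables with $E>H'$, and let $P$ run over the ellipsoid $G^{\mu\nu}P_\mu P_\nu=E-H'$. The odd part of the equation gives
\begin{equation}\label{parallel}
\{P_\mu,\hat K_a\}=0 .
\end{equation}
The even part shows that the form $\{G^{\mu\nu},\hat K_a\}$ is constant on the ellipsoid, and hence proportional to $G^{\mu\nu}$.

This form is, up to sign, the derivative of $G^{\mu\nu}$ along the vector $2Q_ap_y$, and such vectors span $D_\rho$. So the conformal class of $G$ is constant along $D_\rho$, and therefore along the leaves. Thus $G^{\mu\nu}=h^{\mu\nu}(u)/\alpha$ with $\alpha>0$.

Put $q=\alpha H'$, so that $\alpha(H-E)=h^{\mu\nu}P_\mu P_\nu+q-\alpha E$. The bracket of this function with $\hat K_a$ vanishes on $H=E$. Together with (\ref{parallel}), this gives
\begin{equation}\label{higgs}
\{q-\alpha E,\hat K_a\}=0
\end{equation}
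for $E>H'$. Being polynomial in $E$, the identity holds for all $E$.

Now choose the coordinates $y$ constant along the horizontal lifts of the rays from $u=0$. By (\ref{parallel}), $Q_a$ and $\rho_a$ become independent of $u$, and then (\ref{parallel}) reads $\{A_\mu,\hat K_a\}=0$. On the leaf $Y=\{u=0\}$ put
$$
H_Y=H',\qquad K_a^Y=Q_a+\rho_aH_Y,\qquad V=1/\alpha,\qquad W_a=\rho_aV .
$$
By (\ref{higgs}) and (\ref{transform}), this is a system on $Y$, and (\ref{BD}) holds. We have obtained (\ref{ext}). \hfill $\Box$

\medskip

The next lemma uses the accessibility argument of Krener \cite{Kr}.

\begin{lemma}\label{findim}
Suppose that the images of the $Q_a$ generate $TY$ by brackets. Then the restrictions of $\mathfrak g$ and $\mathcal C$ to some non-empty open subset $Y'\subset Y$ are finite-dimensional.
\end{lemma}
{\it Proof:} Let $m=\dim Y$ and fix $y_0\in Y$. An {\it arc} is the projection to $Y$ of a piece of a trajectory of one of the Hamiltonians $Q_a$. Suppose that the points reachable from $y_0$ by $j<m$ consecutive arcs contain a $j$-dimensional submanifold $\Sigma$. By the hypothesis, some vector $Q_ap$ is not tangent to $\Sigma$. Extend $p$ to a covector field along $\Sigma$. The corresponding arcs sweep out a submanifold of dimension $j+1$. Hence $m$ arcs reach a connected open set $Y'$.

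Let $q$ be linear or quadratic in momenta and commute with all $Q_a$. Its order of vanishing on $T^*Y$ is constant along their trajectories. If $q$ vanishes to order $r$ at $(y,p)$, differentiation in $p$ shows that its coefficients vanish to order at least $r-2$ at $y$. So if the coefficients vanish to order $2m+1$ at $y_0$, then $q=0$ on $Y'$.

Elements of $\mathfrak g$ commute with the $Q_a$. For $q-\alpha E\in\mathcal C$ we have $\{q,Q_a\}=0$ and $\{q,\rho_a\}=\{\alpha,Q_a\}$. If $q=0$ on $Y'$, the last equation makes $\alpha$ constant there. \hfill $\Box$

\medskip

\noindent{\bf Proof of claim 1 of Theorem \ref{main}:} It suffices to find a non-empty open subset with the required structure inside any given open set. We use induction on $n$, the case $n=0$ being trivial. Take a regular point. If the system is not a core near it, Proposition \ref{converse} represents it as an extension of a system on a manifold $Y$ of smaller dimension. Shrink $Y$ as in Lemma \ref{findim}, and apply the induction hypothesis to $Y$. \hfill $\Box$

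\section{Integrability by $n$ quadratic integrals}\label{sec:complete}

For a complete commuting family, all the extensions can be made at once.

\medskip

\noindent{\bf Proof of Theorem \ref{complete}:} Work near a regular point $x$ at which (\ref{J}) holds. On a common eigenspace, the linear map $\xi\mapsto(\partial_\xi F_a)_a$ has rank at most one for each $p$. As $J\not\equiv0$, the common eigenspaces are lines. They are spanned by mutually orthogonal smooth covector fields $\xi_1,\dots,\xi_k$.

Choose $p\in T_x^*M$ with $J\ne0$ and all $\langle\xi_i,p\rangle\ne0$. Near this point, the level sets $F=c$ are graphs of closed 1-forms $\theta_c$. The orthogonal reflection in $\xi_i^\perp$ preserves all $F_a$. It therefore takes $\theta_c$ to another Lagrangian graph, that is, to another closed form.

Hence the component of $\theta_c$ along each $\xi_i$ is closed, and so is the component orthogonal to all $\xi_i$. The former give functions $u_i$ with $du_i$ proportional to $\xi_i$. As $c$ varies, the latter span the orthogonal complement of the $\xi_i$, and give functions $y_1,\dots,y_m$. In these coordinates, centered at $x$,
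$$
\theta_c=\sum_if_i(u_i,c)\,du_i+dS(y,c),
$$
and each $F_a$ is the sum of a combination of the $p_i^2$ and a quadratic form in $p_y$.

Write $H=G_ip_i^2+H_i$ with $H_i$ free of $p_i$, and put
$$
\psi_i(t)=\frac{H-H_i|_{u_i=t}}{G_i|_{u_i=t}} .
$$
This is a quadratic form in momenta of the same block shape, and $\psi_i(u_i)=p_i^2$. On the graph of $\theta_c$, the momenta other than $p_i$ do not depend on $u_i$. So $\psi_i(t)=f_i(t,c)^2$ there. Thus $\psi_i(t)$ is a function of $F_1,\dots,F_n$ on an open set. As brackets are polynomial in momenta, all $\psi_i(t)$ and $F_a$ commute. By Lemma \ref{symb}, a quadratic integral is determined by its 2-jet at a point, so their span is finite-dimensional.

For $F$ in this span, let $\hat F(y,p_y,\epsilon)$ be obtained by setting $u=0$ and replacing $p_i^2$ by $\epsilon_i$. Let $\mathcal A$ be the space of these functions, and put $\varphi_i(t)=\widehat{\psi_i(t)}$. Then $\varphi_i(0)=\epsilon_i$. The part of $\{F,F'\}=0$ that is even in all $p_i$ gives $\{\hat F,\hat F'\}=0$.

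Each $F$ is constant on the graph of $\theta_c$. Evaluating it at $u=0$, we find
$$
F=\hat F\big(y,p_y,\psi_1(0),\dots,\psi_k(0)\big).
$$
Applied to $F=\psi_i(t)$ at $t=u_i$, this shows that $\epsilon_i=\psi_i(0)$ solves (\ref{sep}). At $u=0$ the system (\ref{sep}) reads $\epsilon_i=p_i^2$, so its solution is unique for small $u$. This proves claims 1 and 2.

Let $m>0$, and write $\hat F=Q_F+\sum V^i_F\epsilon_i$. The $Q_F$ are integrals of the Riemannian metric $Q_H$. They have no common real eigenvector, since it would be one more common principal direction of the $F_a$. Being real and symmetric, they have no common complex eigenvector either. By Theorem \ref{degree}, they are analytic and are determined by their jets of order $5m+2$.

The potentials satisfy $dV^i_F=Q_F\,dV^i_H$. Hence $d(Q_F\,dV_H^i)=0$, that is, $\chi_{Q_F,\omega}(\nabla)V^i_H$ is linear in $dV_H^i$. The quadratic forms $\chi_{Q_F,\omega}$ have no common non-trivial zero, so they generate all forms of degree $m+1$. Thus $\nabla^{m+1}V^i_H$ is a linear function of lower derivatives, with analytic coefficients. Integration along radial geodesics shows that $V_H^i$ is analytic and is determined by its $m$-jet. The $V_F^i$ follow by quadratures. This proves claim 3.

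Conversely, let $\mathcal A$ and $\varphi_i$ be given. For fixed $\epsilon$, the functions $\Phi_i=p_i^2-\varphi_i(u_i)$ and the elements of $\mathcal A$ commute pairwise. Let $\epsilon(u,y,p)$ solve the equations $\Phi_i=0$. Then each $d\epsilon_i$ is a linear combination of the differentials $d\Phi_j$, taken at fixed $\epsilon$. So the differential of $\hat F(y,p_y,\epsilon(u,y,p))$ is a combination of $d\hat F$ and the $d\Phi_j$, and any two such functions commute. They are quadratic in momenta because (\ref{sep}) is linear in $\epsilon$. \hfill $\Box$

\section{Examples}

\subsection{Extensions of a point and of a line}
If $Y$ is a point, the extension is an arbitrary metric with integrals proportional to $H$.

Let $Y$ be a line and $\hat K=p_y^2+\rho(y)E$. If $\rho'\ne0$, then $\mathfrak g=0$ and $\mathcal C$ is spanned by $\hat K$ and $E$. After rescaling $h$, the metric becomes
\begin{equation}\label{liouv}
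g=\big(f(u)-\rho(y)\big)(h+dy^2).
\end{equation}
For $\dim B=1$ this is Liouville's metric. If $\rho$ is constant, we get the general metric with a non-vanishing Killing field $\partial_y$.

\subsection{One integral in dimension three}
Let $n=3$, and let $K$ be an integral that is not a constant multiple of $H$. By Theorem \ref{main}, near a generic point one of the following holds.
\begin{enumerate}
\item The metric has a Killing field, or has the form (\ref{liouv}) with $\dim B=2$.
\item $H=(p_u^2+q_u)/\alpha_u$, where $q_u-\alpha_uE$ is a curve of quadratic integrals of a natural Hamiltonian $Q+\rho E$ on a surface. Here $Q$ is non-degenerate but may be indefinite.
\item No principal direction is normal. The metric is analytic, and such metrics depend on finitely many parameters.
\end{enumerate}
In the second case the curve need not be commutative. For instance, let $L_i$ be the angular momenta on the round sphere. Then $H=p_u^2+\sum c_{ij}(u)L_iL_j$ has the integral $\sum L_i^2$ for any positive definite $c_{ij}(u)$.

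\subsection{Euler's top}
Let $m_i$ be the standard left-invariant momenta on $SO(3)$. Put $H=\sum a_im_i^2$ with distinct $a_i>0$, and $K=\sum m_i^2$. The planes orthogonal to the principal directions are contact distributions, so this system is a core. The same frame appears in \cite[Section 5]{Ag}.

Adding the square of a right-invariant momentum $\ell$ gives a complete family with $k=0$ at generic points. Theorem \ref{complete} then produces, among others, the four-dimensional integrable metrics
$$
p_u^2+f_1(u)\sum m_i^2+f_2(u)\sum a_im_i^2+f_3(u)\,\ell^2
$$
with arbitrary functions $f_i$.

\section{Concluding remarks}

\subsection{Integrable billiards}
In Theorem \ref{complete} all integrals are even in each $p_i$. So they are preserved by elastic reflection in the hypersurfaces $u_i=const$, and these hypersurfaces are walls of integrable billiards. For $k=n=3$ they are the coordinate surfaces of the webs and billiards of \cite{Ag}.

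\subsection{What remains open}
We have not classified the cores. Theorem \ref{main} reduces the problem to a finite-dimensional one, but our proof gives no value for $C(n,s)$. The results concern generic points of Riemannian metrics; in indefinite signature, null principal directions lead to further constructions \cite{BKM}.

For integrals of degree three or more, Theorem \ref{degree} bounds the functional freedom without describing it. On surfaces, such integrals lead to systems of hydrodynamic type \cite{BM}, which are not Stäckel extensions. It is natural to ask whether these two-dimensional systems are the only additional source of arbitrary functions for completely integrable flows.

\end{document}
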